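\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that pseudorandom graphs have 1-factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has a $1$-factorization if its edges can be partitioned into perfect matchings. Ferber and Jain proved that an $(n,d,\lambda)$-graph has one whenever $n$ is even, $d$ is large and $\lambda\le d^{1-\varepsilon}$. We give a short proof of their theorem, which needs only $\lambda\le d/1000$ and treats all densities at once. We bisect the graph and apply Vizing's theorem inside the two halves. The new step is a one-line random rule that rearranges any three color classes into four matchings, each of which extends to a perfect matching by Hall's theorem.
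\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. The least number of matchings needed to partition the edges of a graph $G$ is its \emph{chromatic index} $\chi'(G)$. By Vizing's theorem \cite{Vizing}, it equals either the maximum degree $\Delta(G)$ or $\Delta(G)+1$, and $G$ is said to be of \emph{Class 1} in the first case. Telling the two cases apart is NP-hard \cite{Holyer}, which makes sufficient conditions valuable. A regular graph is of Class 1 exactly when it has a \emph{$1$-factorization}, that is, a partition of its edges into perfect matchings.

\subsection{The chromatic index of regular expanders}

An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$ satisfy $|\lambda_i|\le\lambda$ for all $i\ge2$. Our subject is the following theorem.

\begin{theorem}[Ferber and Jain \cite{FJ}]\label{thm:FJ}
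Given $\varepsilon>0$, there are $d_0$ and $n_0$ such that $\chi'(G)=d$ for every $(n,d,\lambda)$-graph $G$ with $n\ge n_0$ even, $d\ge d_0$ and $\lambda\le d^{1-\varepsilon}$.
\end{theorem}

We prove it in a stronger form, without optimizing the constants.

\begin{theorem}\label{thm:main}
Every $(n,d,\lambda)$-graph with $n$ even, $d\ge10^{18}$ and $\lambda\le d/1000$ has a $1$-factorization.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:FJ} follows on taking any $d_0\ge\max\{10^{18},1000^{1/\varepsilon}\}$ and any $n_0$. So does its consequence, derived in \cite{FJ}, that a random regular graph of even order and sufficiently large degree asymptotically almost surely has a $1$-factorization.
\end{remark}

\subsection{Earlier proofs}

We know of two earlier proofs of Theorem~\ref{thm:FJ}. The original one \cite{FJ} distributes the edges at random among $d^{\Omega(1)}$ bipartite graphs and uses the asymmetric Local Lemma to show that these inherit expansion. It then extracts a large regular subgraph from each by a Gale--Ryser type criterion, divides the remainder by Petersen's theorem, and absorbs the pieces. Two of these steps have separate dense and sparse cases.

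The second is due to Ferber, Frederickson, Mao, Yepremyan and Zhu \cite{FFMYZ}. They prove more than we do: for large $d$, even $n$ and $\lambda\le d/12$, the graph decomposes into $\log_2d+O(1)$ regular bipartite spanning subgraphs. Their argument iterates random bisections about $\log_2d$ times, covers the bounded-degree remainder separately, equalizes the edge counts of the pieces, and makes the pieces regular using Ore's $f$-factor theorem.

Our contribution is thus the proof, not the range of $\lambda$. It uses a single bisection, one Local Lemma computation, and no factor theorem beyond Hall's.

The overall plan is borrowed from the dense setting: bisect, color the two halves with classes of matching sizes, pass to perfect matchings, and finish with a regular bipartite graph. It goes back to Perkovi\'c and Reed \cite{PR}; see also Vaughan's simplified version \cite{Vaughan} and Shan's work on dense quasirandom graphs \cite{Shan}. There the color classes are enlarged along short alternating paths, which a sparse graph need not contain. The idea of extending a random part of a color class by Hall's theorem and the Expander Mixing Lemma comes from the completion step of \cite{FJ}. That step cuts each class into many pieces, so it applies only to graphs that are already almost bipartite. Our new ingredient, Proposition~\ref{prop:completion}, spends just four perfect matchings on three classes. This is cheap enough to be applied to $G$ itself.

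\subsection{Outline of the proof}

Split the vertices into halves $A$ and $B$ so that every neighborhood is split almost evenly. The edges inside the halves decompose into $k\approx d/2$ almost perfect matchings, each with as many edges in $A$ as in $B$ (Lemma~\ref{lem:partition}). If we can cover these by edge-disjoint perfect matchings, then the rest of $G$ is regular and bipartite, and we are done.

We cannot simply extend each matching, since the few vertices it misses may span no edges. Instead we take three matchings at a time, remove a small random part of each, and merge the removed parts into a fourth matching. Each of the four now misses a random-looking set of linear size. Hall's theorem matches up such a set with edges between $A$ and $B$, provided that every vertex retains noticeably more than $d/4$ of these edges. One round lowers all degrees by four and disposes of three matchings. Hence, throughout the $k/3\approx d/6$ rounds, every vertex retains at least about $d/2-d/6=d/3$ edges to the other half, which is enough.

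\section{Tools and auxiliary results}

From now on, $G$ is a $d$-regular graph on a vertex set $V$ of even size $n$, where $d\ge10^{18}$, and
\[
\eta:=d^{-1/3}\le10^{-6}.
\]
For a subgraph $H$, we write $\delta(H)$ for its minimum degree and $d_H(v,U)$ for the number of $H$-neighbors of $v$ in $U$. The set of vertices covered by a matching $M$ is $V(M)$, and $x=y\pm z$ means $|x-y|\le z$.

\subsection{Probabilistic tools}

We need two standard results.

\begin{lemma}[McDiarmid's inequality \cite{McD89}]
Let $Z$ be a function of at most $m$ independent random variables, such that altering one of them changes $Z$ by at most $c$. Then $\Pr[|Z-\E Z|>t]\le2\exp(-2t^2/(mc^2))$ for all $t>0$.
\end{lemma}

\begin{lemma}[Local Lemma; see \cite{AS}]
Consider finitely many events, each of probability at most $q$ and each mutually independent of all but at most $\Delta$ of the others. If $eq(\Delta+1)\le1$, then with positive probability none of them occurs.
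\end{lemma}

They are used only through the following routine consequence.

\begin{lemma}\label{lem:local}
Let $H$ be a spanning subgraph of $G$, and let $D$ be any graph on $V$ with $\Delta(D)\le9$. Give the vertices independent random labels. Consider at most four random sets $U\subseteq V$, such that each event $u\in U$ is determined by the labels of $u$ and its $D$-neighbors. Then, with positive probability, all of these sets satisfy
\[
|U|=\E|U|\pm\eta n
\qquad\text{and}\qquad
d_H(v,U)=\E\,d_H(v,U)\pm\eta d\quad\text{for all }v\in V.
\]
\end{lemma}

\begin{proof}
Let $\mathcal B_v$ be the event that one of the at most eight variables $d_G(v,U)$, $d_H(v,U)$ differs from its mean by more than $\eta d$. These variables depend only on the labels in the set $J(v)$ consisting of the vertices of $N_G(v)$ and their $D$-neighbors. We have $|J(v)|\le10d$, and altering one label changes each variable by at most $10$. By McDiarmid's inequality,
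\[
\Pr[\mathcal B_v]\le q:=16\exp(-d^{1/3}/500).
\]
Each vertex lies in at most $10d$ of the sets $J(w)$, so $J(v)$ meets at most $100d^2$ of them. Since $eq(100d^2+1)\le1$ for $d\ge10^{18}$, with positive probability no $\mathcal B_v$ occurs. This gives the estimate for $d_H(v,U)$, and the one for $|U|$ follows from $d|U|=\sum_{v\in V}d_G(v,U)$.
\end{proof}

\subsection{Matchings and edge colorings}

Hall's theorem states that a bipartite graph with parts $S,T$ of equal size has a perfect matching unless $|N(X)|<|X|$ for some $X\subseteq S$. It implies K\"onig's theorem that every regular bipartite graph has a $1$-factorization (see \cite{West} for both). We use Vizing's theorem in an equalized form, observed by McDiarmid \cite{McD72}.

\begin{lemma}\label{lem:vizing}
If a graph $F$ has $m$ edges and $k\ge\Delta(F)+1$ is an integer, then $E(F)$ can be partitioned into $k$ matchings, each of size $\lfloor m/k\rfloor$ or $\lceil m/k\rceil$.
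\end{lemma}

\begin{proof}
By Vizing's theorem there is a partition into $k$ matchings, some possibly empty. Choose one that minimizes the sum of the squared sizes. If $|M|\ge|M'|+2$ for two of them, then some component of $M\cup M'$ is a path with one more edge in $M$ than in $M'$. Exchanging $M$ and $M'$ along this path decreases the sum, a contradiction.
\end{proof}

\subsection{Expander Mixing Lemma}

The Expander Mixing Lemma (see \cite{HLW}) implies that, in an $(n,d,\lambda)$-graph $G$, the number of edges between disjoint sets $X,Y$ satisfies
\begin{equation}\label{eq:mixing}
e_G(X,Y)\le\frac dn|X||Y|+\lambda\sqrt{|X||Y|}.
\end{equation}
Eigenvalues enter our proof only through the next lemma, a standard combination of \eqref{eq:mixing} with Hall's theorem.

\begin{lemma}\label{lem:hall}
Let $G$ be an $(n,d,\lambda)$-graph, and let $F\subseteq G$ be a bipartite graph with vertex set $U$ and parts $S,T$ of equal size. If $\delta(F)>\frac{d|U|}{4n}+\lambda$, then $F$ has a perfect matching.
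\end{lemma}

\begin{proof}
Otherwise, some $X\subseteq S$ has $|N_F(X)|<|X|$. The set $X':=T\setminus N_F(X)$ has all its neighbors in $S\setminus X$. Thus $|N_F(X')|<|X'|$ and $|N_F(X)|+|N_F(X')|<|S|=|U|/2$. Replacing $X$ by $X'$ if necessary, we may assume that $|N_F(X)|<|U|/4$. Now \eqref{eq:mixing} gives
\[
\delta(F)|X|\le e_G(X,N_F(X))\le\Big(\frac{d|U|}{4n}+\lambda\Big)|X|,
\]
which is a contradiction because $X$ is nonempty.
\end{proof}

\section{Random partitioning}

\begin{definition}
A \emph{bisection} is a partition $V=A\cup B$ with $|A|=|B|$. Given a bisection, $G[A,B]$ denotes the bipartite graph of all edges of $G$ between $A$ and $B$. A matching is \emph{balanced} if it is contained in $G[A]\cup G[B]$ and has equally many edges in $G[A]$ and in $G[B]$.
\end{definition}

The following lemma is the usual first step of the dense argument \cite{PR,Vaughan}, with the bisection chosen as in \cite[Lemma 3.1]{FFMYZ}. It does not require expansion.

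\begin{lemma}\label{lem:partition}
There are a bisection $(A,B)$ and a partition of the edges of $G[A]\cup G[B]$ into balanced matchings $M_1,\dots,M_k$ such that:
\begin{enumerate}[(R1)]
\item $k$ is divisible by $3$ and $k\le d/2+\eta d+4$;
\item each $M_i$ misses at most $5\eta n$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $V$ into pairs arbitrarily, and label each vertex with a fair coin toss. In each pair, let the coin of the first vertex decide which of the two goes to $A$ and which to $B$. Then $\E\,d_G(v,A)=d/2$ for all $v$. By Lemma~\ref{lem:local}, with $H=G$ and with the pairs as the edges of $D$, there is an outcome in which all degrees in $G[A]$ and $G[B]$ are $d/2\pm\eta d$.

As $G$ is regular and $|A|=|B|$, the graphs $G[A]$ and $G[B]$ have the same number $m$ of edges, and $4m\ge(d/2-\eta d)n$. Let $k$ be the least multiple of $3$ with $k\ge d/2+\eta d+1$, so that (R1) holds. Apply Lemma~\ref{lem:vizing} to both graphs. The list of sizes of the $k$ matchings is determined by $m$ and $k$, so we can combine matchings of equal size from the two halves into balanced matchings $M_1,\dots,M_k$. The number of vertices missed by $M_i$ is at most
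\[
n-4\Big(\frac mk-1\Big)\le\frac{k-d/2+\eta d}{k}\,n+4\le\frac{2\eta d+4}{d/2}\,n+4\le5\eta n.\qedhere
\]
\end{proof}

\section{Completion}

We now show how to cover three balanced matchings by four perfect matchings.

\begin{proposition}\label{prop:completion}
Let $G$ be an $(n,d,\lambda)$-graph with $\lambda\le d/1000$, and let $(A,B)$ be a bisection. Let $H$ be a spanning subgraph of $G[A,B]$ with $\delta(H)\ge(1/3-2\eta)d$. Let $M_1,M_2,M_3$ be edge-disjoint balanced matchings, each missing at most $5\eta n$ vertices. Then $H\cup M_1\cup M_2\cup M_3$ has four edge-disjoint perfect matchings whose union contains $M_1\cup M_2\cup M_3$.
\end{proposition}

\begin{proof}
For $i=1,2,3$, pair the edges of $M_i$ in $A$ with the edges of $M_i$ in $B$ arbitrarily, and call the four endpoints of such a pair an \emph{$i$-block}. The $i$-blocks partition $V(M_i)$. Label the vertices independently and uniformly from $\{1,2,3\}$, and let
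\[
Q_i:=\{e\in M_i:\text{all four vertices of the $i$-block containing $e$ have label $i$}\}.
\]
Each $Q_i$ is balanced and covers only vertices with label $i$. Therefore
\[
L_0:=Q_1\cup Q_2\cup Q_3\qquad\text{and}\qquad L_i:=M_i\setminus Q_i\quad(i=1,2,3)
\]
are four balanced matchings that partition $M_1\cup M_2\cup M_3$. For $0\le i\le3$, let $U_i:=V\setminus V(L_i)$, and note that $|U_i\cap A|=|U_i\cap B|$.

A vertex lies in $V(Q_i)$ with probability $1/81$ if it is covered by $M_i$, and with probability $0$ otherwise. Put $p_1=p_2=p_3=1/81$ and $p_0=1-3/81$. Since each $M_i$ misses at most $5\eta n$ vertices, for $0\le i\le3$ we have
\[
\E|U_i|\le(p_i+5\eta)n\qquad\text{and}\qquad\Pr[u\in U_i]\ge p_i\quad\text{for all }u\in V.
\]
Join two vertices in $D$ if they share a block. Each vertex is in at most three blocks, so $\Delta(D)\le9$ and Lemma~\ref{lem:local} applies to $U_0,\dots,U_3$. We may thus fix a labeling in which, for all $0\le i\le3$ and $v\in V$,
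\[
|U_i|\le(p_i+6\eta)n\qquad\text{and}\qquad d_H(v,U_i)\ge p_i\delta(H)-\eta d\ge\Big(\frac{p_i}3-3\eta\Big)d.
\]

For $i=0,1,2,3$ in turn, we choose a perfect matching $P_i$ of the graph $F_i$ obtained from $H[U_i]$ by deleting the edges of the matchings $P_j$ with $j<i$. At most three edges are deleted at each vertex, so
\[
\delta(F_i)-\frac{d|U_i|}{4n}\ \ge\ \Big(\frac{p_i}3-\frac{p_i}4-\frac92\eta\Big)d-3\ \ge\ \Big(\frac1{972}-5\eta\Big)d\ >\ \frac d{1000}\ \ge\ \lambda.
\]
Hence $P_i$ exists by Lemma~\ref{lem:hall}. The four perfect matchings $L_i\cup P_i$ are as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(A,B)$ and $M_1,\dots,M_k$ from Lemma~\ref{lem:partition}. Starting from $G_0:=G$, we delete four edge-disjoint perfect matchings in each of $k/3$ rounds. We maintain that the graph $G_j$ left after $j$ rounds is $(d-4j)$-regular, and that its edges inside $A$ and $B$ are exactly those of $M_{3j+1},\dots,M_k$.

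Suppose that this holds for some $j<k/3$, and let $H:=G_j[A,B]$. In $G_j$, every vertex has at most $k-3j$ neighbors in its own half. So, by (R1),
\[
\delta(H)\ge(d-4j)-(k-3j)=d-k-j\ge d-\frac{4k}3\ge\Big(\frac13-2\eta\Big)d.
\]
By this and (R2), Proposition~\ref{prop:completion} applies to $H$ and $M_{3j+1},M_{3j+2},M_{3j+3}$, viewed as subgraphs of the original graph $G$. Deleting the four perfect matchings that it provides gives $G_{j+1}$.

The final graph $G_{k/3}$ is regular and bipartite, so it has a $1$-factorization by K\"onig's theorem. Together with the deleted perfect matchings, this is a $1$-factorization of $G$.
\end{proof}

\section{Concluding remarks and open problems}

\begin{itemize}
\item Three is the smallest batch size for which the argument works. Turning $r$ matchings into $r+1$ keeps $\delta(H)$ above roughly $(1-1/r)d/2$, while our use of Lemma~\ref{lem:hall} needs this to exceed $d/4$.

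\item Like the proofs in \cite{FJ,FFMYZ}, ours yields a randomized algorithm with polynomial expected running time. The labelings in Lemma~\ref{lem:local} can be found by the algorithm of Moser and Tardos \cite{MT}. The other steps are Vizing's algorithm, path exchanges and bipartite matching.

\item Ferber and Jain also prove a lower bound on the number of $1$-factorizations. We have not addressed that separate theorem.

\item It is asked in \cite{FJ} whether $\lambda\le d-C$ suffices for some constant $C$. Our argument cannot reach this range, because Lemma~\ref{lem:hall} compares the degrees in a small random subgraph with the eigenvalue bound for all of $G$. Could larger batches, together with a proof that the graphs $H[U_i]$ inherit expansion, handle $\lambda\le(1-\gamma)d$ for every fixed $\gamma>0$ and large $d$?
\end{itemize}

\end{document}
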